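# Model categories for the homotopy theory of diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chachólski and Scherer approximate a diagram category $M^I$ by a model category whose homotopy theory is in general too large. We show that if the model category $M$ has a functorial factorization, then some model category has exactly the homotopy theory of $M^I$. No cofibrant generation, accessibility, properness or enrichment is assumed. For arbitrary $M$ we give a necessary and sufficient condition for $M^I$ itself to have a compatible model structure. We also construct a model category $M$ such that, for every nontrivial group $G$, the $G$-objects in $M$ admit no model structure with the underlying weak equivalences.

## 1. Introduction

As in [CS], a model category has all small limits and colimits, and its factorizations need not be functorial. All ordinary categories below are locally small. We use global choice; one may instead work inside a Grothendieck universe. Weak equivalences of diagrams are always objectwise. We write $L(C)$ for the $\infty$-categorical localization of $C$. A *DK-equivalence* is a functor that preserves weak equivalences and induces an equivalence on $L(-)$.

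### Previous results

A *left model approximation* of a category $C$ with weak equivalences is an adjunction $l:M\rightleftarrows C:r$, with $M$ a model category, such that:

- $r$ preserves weak equivalences;
- $l$ preserves weak equivalences between cofibrant objects;
- if $X$ is cofibrant and $X\to rA$ is a weak equivalence, then so is $lX\to A$.

The main theorem of [CS] (Theorem 11.3) says that $C^I$ then has a left model approximation for every small $I$. It is given by the bounded diagrams on the nerve of $I$.

Call an approximation *exact* if $X\to rlX$ is a weak equivalence for cofibrant $X$. The approximation of [CS] is generally not exact, even when $C=M$. For $I=(\bullet\to\bullet)$, bounded diagrams are arbitrary cospans, while the cospans coming from $M^I$ have an invertible leg. Two questions therefore remain.

1. Is the homotopy theory of $M^I$ that of a model category?
2. Is $M^I$ itself a model category?

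Dwyer and Spaliński [DS] considered it unlikely that $M^I$ has a natural model structure in general, and this motivated [CS]. The problem is also recorded in the introduction to [Sz].

The known positive answers restrict $I$ or impose size conditions on $M$. The main cases are Reedy categories $I$, cofibrantly generated $M$ [Hi], accessible $M$ [HKRS, GKR], and their duals. For general $M$ one has homotopy Kan extensions [CS, DHKS], a derivator [Ci03], and the equivalence
$$L(M^I)\simeq \operatorname{Fun}(I,LM)$$
of [Ci19, Theorem 7.9.8]. Structures without the lifting axiom also pass to diagrams, notably cofibration categories [RB] and Thomason model categories [We]. I know of no previous general answer to either question.

### New results

**Theorem A.** *Let $M$ be a model category in which at least one of the two factorizations is functorial, and let $I$ be a small category. There are a model category $N$ and a functor $F:N\to M^I$ such that:*

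1. *$F$ preserves all small limits and colimits;*
2. *$F$ preserves and reflects weak equivalences, and sends cofibrations and fibrations to objectwise cofibrations and fibrations;*
3. *$F$ is a DK-equivalence.*

*In particular, $\operatorname{Fun}(I,LM)$ is presented by a model category.*

This answers Question 1 for every model category in the sense of Hovey [Ho] or Hirschhorn [Hi].

Call a model structure on $M^I$ *compatible* if its weak equivalences are the objectwise ones and each of its cofibrations or fibrations is objectwise such. A *lift* of a weak factorization system on $M$ is a weak factorization system on $M^I$ whose left and right maps are objectwise left and right maps.

**Theorem B.** *Let $M$ be any model category, and choose either of its two weak factorization systems. Compatible model structures on $M^I$ correspond bijectively to lifts of the chosen system. In particular, if one of the two systems is algebraic, then $M^I$ has a compatible model structure for every small $I$.*

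**Theorem C.** *There are model categories $M$ and $E$ with the following properties for every small category $I$ containing a non-identity automorphism.*

1. *$M^I$ has no model structure whose weak equivalences are the objectwise ones, compatible or not.*
2. *The conclusion of Theorem A fails for $E^I$.*

Thus Question 2 has a negative answer in the setting of [CS], and the hypothesis of Theorem A cannot be dropped.

**Corollary D.** *Let $l:M\rightleftarrows C:r$ be a left model approximation and let $I$ be small.*

1. *If the approximation is exact and $M$ has functorial factorizations, then $C^I$ is DK-equivalent to a model category.*
2. *If one weak factorization system of $M$ lifts to $M^I$, then $M^I\rightleftarrows C^I$ is a left model approximation. It is exact if the original one is.*

The functor in Theorem A is not asserted to have an adjoint, and $N$ is not asserted to have functorial factorizations. The examples in Theorem C have no functorial factorization. I do not settle Question 2 for all model categories with functorial factorizations.

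The construction of $N$ adjoins limits, colimits and factorizations one object at a time. It draws on Joyal's free bicompletion [J], the Isbell envelope, and the collage and bigluing constructions in Shulman's account of Reedy categories [Sh].

### Notation

We write $i\pitchfork p$ when $i$ has the left lifting property with respect to $p$. Put $D=M^I$. Let $\mathcal W,\mathcal C,\mathcal F$ be its objectwise weak equivalences, cofibrations and fibrations, and set
$$\mathrm{Proj}={}^{\pitchfork}(\mathcal F\cap\mathcal W),\qquad \mathrm{Inj}=(\mathcal C\cap\mathcal W)^{\pitchfork}.$$
The right adjoints of the evaluation functors send trivial fibrations into $\mathcal F\cap\mathcal W$. Hence $\mathrm{Proj}\subset\mathcal C$, and dually $\mathrm{Inj}\subset\mathcal F$.

## 2. Relative resolutions

Let $\mathbf N(I)$ be the simplex category of the nerve of $I$. Let $\epsilon:\mathbf N(I)\to I$ send $(i_n\to\dots\to i_0)$ to $i_0$. A diagram on $\mathbf N(I)$ is *bounded* if it inverts degeneracies. We use three facts from [CS], valid for every model category.

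- **(CS1)** Bounded diagrams form a model category with objectwise weak equivalences and fibrations. A map $Z\to Z'$ is a cofibration if and only if
$$Z(\sigma)\amalg_{\operatorname{colim}_{\partial\sigma}Z}\operatorname{colim}_{\partial\sigma}Z'\longrightarrow Z'(\sigma)$$
is a cofibration for each nondegenerate simplex $\sigma$ (Theorem 13.1).
- **(CS2)** The functor $\epsilon^*$ has a left adjoint with $(\epsilon_!Z)(i)=\operatorname{colim}_{\mathbf N(I\downarrow i)}Z$, and its counit is invertible. Restriction to $\mathbf N(I\downarrow i)$ preserves cofibrations (6.7, 8.5, 12.11, 12.12).
- **(CS3)** Suppose $J$ has a terminal object $t$ and $Z$ is a cofibrant bounded diagram on $\mathbf N(J)$. If $Z$ sends each last-vertex inclusion $t\to(j_n\to\dots\to j_1\to t)$ to a weak equivalence, then $Z(t)\to\operatorname{colim}Z$ is a weak equivalence (Proposition 23.5).

**Lemma 2.1.** *Let $M$ be any model category and let $f:X\to Y$ be a map in $D$.*

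*(a) There is a factorization $X\xrightarrow{c}B\xrightarrow{w}Y$ of $f$ with $c\in\mathrm{Proj}$ and $w\in\mathcal W$, with the following property. If $u:X\to X$ and $v:B\to Y$ satisfy $vc=fu$, then some $h:B\to B$ satisfies $hc=cu$ and $wh=v$.*

*(b) There is a factorization $X\xrightarrow{w}K\xrightarrow{k}Y$ of $f$ with $w\in\mathcal W$ and $k\in\mathrm{Inj}$, with the following property. If $v:Y\to Y$ and $t:X\to K$ satisfy $kt=vf$, then some $h:K\to K$ satisfies $hw=t$ and $kh=vk$.*

*Proof.* By duality it suffices to prove (a). Factor $\epsilon^*f$ as a cofibration $\epsilon^*X\to Z$ followed by a trivial fibration $Z\to\epsilon^*Y$. Applying $\epsilon_!$ gives $X\xrightarrow{c}B\xrightarrow{w}Y$, and $c\in\mathrm{Proj}$ by adjunction.

Given $u$ and $v$, form the square from $\epsilon^*X\to Z$ to $Z\to\epsilon^*Y$ whose top is $\epsilon^*X\xrightarrow{\epsilon^*u}\epsilon^*X\to Z$ and whose bottom is adjoint to $v$. Applying $\epsilon_!$ to a filler gives $h$.

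It remains to show that $w_i$ is a weak equivalence for each $i$. On $\mathbf N(I\downarrow i)$ form the pushout
$$Z'=Z\amalg_{\epsilon^*X}\operatorname{const}X(i).$$
By (CS2), $\operatorname{const}X(i)\to Z'$ is a cofibration. By the formula in (CS1), this says that $Z'$ is a cofibrant bounded diagram in the model category $X(i)\downarrow M$. Its colimit is $B(i)$, since the indexing category is connected and $\operatorname{colim}\epsilon^*X=X(i)$.

If $\sigma$ has last vertex $t=\mathrm{id}_i$, then $Z'(\sigma)=Z(\sigma)$, and this object maps to $Y(i)$ by a weak equivalence. So (CS3) applies in $X(i)\downarrow M$, and $Z(t)\to B(i)$ is a weak equivalence. Its composite with $w_i$ is also one, hence so is $w_i$. ∎

## 3. Proof of Theorem B

By duality we consider the system (trivial cofibrations, fibrations). A compatible model structure gives a lift of this system. It is determined by that lift, since weak equivalences and fibrations determine a model structure.

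Conversely, let $(\mathcal L,\mathcal R)$ be a lift. Take $\mathcal R$ as the fibrations and $\mathcal C'={}^{\pitchfork}(\mathcal R\cap\mathcal W)$ as the cofibrations. Then $\mathcal L\cup\mathrm{Proj}\subset\mathcal C'$.

Given $f$, write $f=wc$ as in Lemma 2.1(a). Write $w=rl$ with $l\in\mathcal L$ and $r\in\mathcal R$. Since $l\in\mathcal W$, also $r\in\mathcal W$. Thus $f=r(lc)$ factors $f$ as a cofibration followed by a trivial fibration. If $f\in\mathcal C'$, then $f$ is a retract of $lc$, so $\mathcal C'\subset\mathcal C$.

If $f\in\mathcal C'\cap\mathcal W$, the right factor of an $(\mathcal L,\mathcal R)$-factorization of $f$ lies in $\mathcal R\cap\mathcal W$. So $f$ is a retract of the left factor. Hence $\mathcal C'\cap\mathcal W=\mathcal L$, which gives the other lifting and factorization axioms. The retract and two-out-of-three axioms are clear.

Finally, an algebraic weak factorization system lifts pointwise to every diagram category [Ri, §4]. We recall the argument. Write its factorization as $f=\rho_f\lambda_f$, through an object $Tf$. It comes with natural maps $\delta_f:Tf\to T\lambda_f$ and $\mu_f:T\rho_f\to Tf$. A square $(u,v)$ from $\lambda_f$ to $\rho_g$ has the filler $\mu_g\,T(u,v)\,\delta_f$. By naturality the same formula works in $M^I$. The retract closures of the maps $\lambda_f$ and $\rho_f$ in $M^I$ therefore form a lift. ∎

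**Remark.** Suppose the system (trivial cofibrations, fibrations) is algebraic. Restriction along any $I\to J$ preserves the maps $\rho_f$ and the weak equivalences. So all left Kan extensions, including colimits, are left Quillen for these structures.

## 4. Adjoining one object

A *marked category* is a small category $A$ with a set of marked limit cones and a set of marked colimit cocones.

Let $\hat A$ be the category of presheaves of sets that send marked colimits to limits. It is locally presentable [AR, Chapter 1]. The Yoneda embedding $A\subset\hat A$ preserves all limits and the marked colimits. Dually, put $\check A=(\widehat{A^{op}})^{op}$. The embedding $A\subset\check A$ preserves all colimits and the marked limits.

The small object argument applies to any set of maps in $\hat A$, and its dual applies in $\check A$. A *cell complex* on a set of maps is a transfinite composite of pushouts of single maps from that set. A *cocell complex* is the dual notion.

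For a functor $G:A\to\mathcal X$ into a bicomplete category, put
$$\hat G(P)=\operatorname*{colim}_{a\to P}Ga,\qquad \check G(Q)=\lim_{Q\to a}Ga .$$
Both functors extend $G$. If $G$ preserves marked colimits, then $\hat G:\hat A\to\mathcal X$ preserves colimits, because it has the right adjoint $x\mapsto\mathcal X(G-,x)$. The dual holds for $\check G$.

We use the following extensions. In each, $A$ remains a full subcategory and its marked cones and cocones remain universal.

**Colimits and limits.** Given a small diagram in $A$, adjoin a new object standing for its colimit in $\hat A$. Compute morphisms in $\hat A$, and mark the new cocone. If $G$ preserves marked colimits, then $\hat G$ extends it and also preserves the new one. Limits are adjoined dually, using $\check A$ and $\check G$.

**Collages.** Suppose we are given:

- objects $P\in\hat A$ and $Q\in\check A$;
- a monoid $H$ with homomorphisms $h\mapsto h_P$ and $h\mapsto h_Q$ to their endomorphism monoids;
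- a natural map $\theta:\hat A(a,P)\to\check A(a,Q)$, for $a\in A$, with $\theta(h_Pp)=h_Q\theta(p)$.

Define $A[z]$ by adjoining an object $z$ with
$$\operatorname{Hom}(a,z)=\hat A(a,P),\qquad \operatorname{Hom}(z,a)=\check A(Q,a),$$
$$\operatorname{End}(z)=H\amalg\int^{a\in A}\hat A(a,P)\times\check A(Q,a).$$
For $p:a\to z$ and $q:z\to b$, set
$$q\circ p=q\,\theta(p),\qquad h\circ p=h_Pp,\qquad q\circ h=qh_Q.$$
When $a=b$, let $p\circ q$ be the class of $(p,q)$ in the coend. These rules determine all composites. They are well defined and associative by the naturality and equivariance of $\theta$. Marked colimits remain universal because $P\in\hat A$, and marked limits because $Q\in\check A$. The elements of $H$ are exactly the endomorphisms of $z$ that factor through no object of $A$.

For any $G:A\to\mathcal X$, the map $\theta$ induces an equivariant map $\hat GP\to\check GQ$. Every $H$-equivariant factorization
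$$\hat GP\longrightarrow d\longrightarrow\check GQ \tag{4.1}$$
of this map defines an extension of $G$ to $A[z]$ with $Gz=d$.

## 5. Proof of Theorem A

The statement is self-dual. We may therefore assume that the factorization in $M$ into a cofibration and a trivial fibration is functorial. It induces a functorial $(\mathcal C,\mathcal F\cap\mathcal W)$-factorization on $D$.

A *stage* consists of a marked category $A$, a functor $F:A\to D$ preserving marked limits and colimits, and four sets $\mathsf L,\mathsf R,\mathsf L',\mathsf R'$ of maps of $A$ satisfying the following conditions.

- **(S1)** $F\mathsf L\subset\mathcal C\cap\mathcal W$, $\;F\mathsf R\subset\mathcal F\cap\mathcal W$, $\;F\mathsf L'\subset\mathrm{Proj}$ and $F\mathsf R'\subset\mathrm{Inj}$.
- **(S2)** $\mathsf L\pitchfork\mathsf R$, $\;\mathsf L\pitchfork\mathsf R'$ and $\mathsf L'\pitchfork\mathsf R$.
- **(S3)** For a square in $A$ from a map in $\mathsf L'$ to a map in $\mathsf R'$, every filler of its image in $D$ is the image of a filler in $A$.

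An *extension* of a stage is a stage that contains $A$ as a full subcategory, extends $F$, and enlarges the markings and the four sets. By fullness, (S2) and (S3) persist for the old maps. Hence adjoining a limit or colimit gives an extension, and the union of a set-indexed chain of extensions is a stage.

**Lemma 5.1.** *Let $g:U\to V$ be a map in a stage, and suppose $Fg=ec$ with $c:FU\to d$ in $\mathrm{Proj}$. There is a collage extension, with $H$ trivial, in which $g=g'i$ with $i\in\mathsf L'$, $Fi=c$ and $Fg'=e$. The dual statement holds for $\mathrm{Inj}$ and $\mathsf R'$.*

*Proof.* Take $P=U$, and define $Q$ by
$$\check A(Q,a)=\{(u:U\to a,\ v:d\to Fa)\mid vc=Fu\}.$$
This functor of $a$ preserves marked limits, so it defines an object of $\check A$. Define $\theta$ by $(u,v)\circ\theta(p)=up$. Extend $F$ by $Fz=d$, $F(p)=c\circ Fp$ and $F(u,v)=v$. Let $i:U\to z$ be given by $\mathrm{id}_U$, and let $g'=(g,e)$.

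Consider a square from $i$ to any map of $A$, with top map $u$. If $v$ fills its image in $D$, then $(u,v)$ fills the square. This proves (S3) for $i$. It also proves $i\pitchfork\mathsf R$, because $c\pitchfork F\mathsf R$. So we may add $i$ to $\mathsf L'$. ∎

The next lemma is the main step. The maps $Fl$ and $Fr$ that it produces need not lift against each other in $D$. We only have to solve the lifting problems that occur in $A[z]$.

**Lemma 5.2.** *Let $g:U\to V$ be a map in a stage, with $Fg\in\mathcal W$. There is a collage extension in which $g$ factors as $U\xrightarrow{l}z\xrightarrow{r}V$ with $l\in\mathsf L$ and $r\in\mathsf R$. Moreover, $H$ is a free monoid, $l$ is given by a cell complex $U\to P$ on the old $\mathsf L\cup\mathsf L'$, and $r$ is given by a cocell complex $Q\to V$ on the old $\mathsf R\cup\mathsf R'$.*

*Proof.* We write $F$ also for $\hat F$, which preserves colimits, and for $\check F$, which preserves limits.

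**Step 1: the object $Q$.** In $\check A$ factor $g$ as $U\xrightarrow{j}Q\xrightarrow{q}V$, where $q$ is a cocell complex on $\mathsf R\cup\mathsf R'$ and $j\pitchfork(\mathsf R\cup\mathsf R')$. Then $j\pitchfork q$, $\;\mathsf L\pitchfork q$ and $Fq\in\mathcal F$.

Apply Lemma 2.1(b) to $Fj$, obtaining $FU\xrightarrow{w}K\xrightarrow{k}FQ$. By two-out-of-three,
$$Fq\circ k\in\mathcal F\cap\mathcal W. \tag{5.1}$$
Define a presheaf on $A$ by
$$T(a)=\{(s:a\to Q,\ t:Fa\to K)\mid kt=Fs\}.$$
It is a pullback of three presheaves in $\hat A$, so it lies in $\hat A$. The element $(j,w)$ defines a map $U\to T$, and $(s,t)\mapsto qs$ defines a map $T\to V$.

**Step 2: $T\to V$ has the right lifting property for $\mathsf L\cup\mathsf L'$.** A lifting problem for $i:a\to b$ consists of $(s,t)\in T(a)$ and $y:b\to V$ with $qs=yi$. If $i\in\mathsf L$, first lift $y$ to $Q$, then use $Fi\pitchfork k$.

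Now let $i\in\mathsf L'$. By (5.1) there is $f:Fb\to K$ with $f\circ Fi=t$ and $Fq\circ kf=Fy$. We will deform $f$ until its image in $FQ$ comes from $\check A$.

By Lemma 2.1(a), factor the fold map as
$$Fb\amalg_{Fa}Fb\xrightarrow{(e_0,e_1)}\mathrm{Cyl}\xrightarrow{\rho}Fb,$$
with $(e_0,e_1)\in\mathrm{Proj}$ and $\rho\in\mathcal W$. Then $e_0\in\mathcal C\cap\mathcal W$ and $e_0\circ Fi=e_1\circ Fi$.

Write $q$ as a continuous tower $(Q_\beta)_{\beta\le\lambda}$ with $Q_0=V$ and $Q_\lambda=Q$. Each map $p_\beta:Q_{\beta+1}\to Q_\beta$ is a pullback of a map in $\mathsf R\cup\mathsf R'$. Let $s_\beta:a\to Q_\beta$ and $f_\beta:Fb\to FQ_\beta$ be the projections of $s$ and $kf$. We construct maps $y_\beta:b\to Q_\beta$ and $\eta_\beta:\mathrm{Cyl}\to FQ_\beta$, compatible along the tower, such that
$$y_\beta i=s_\beta,\qquad \eta_\beta e_0=f_\beta,\qquad \eta_\beta e_1=Fy_\beta .$$
Start with $y_0=y$ and $\eta_0=Fy\circ\rho$. At limit ordinals take limits, which $F$ preserves. At a successor there are two cases.

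- *$p_\beta$ is a pullback of a map in $\mathsf R$.* By (S2), choose $y_{\beta+1}$ over $y_\beta$ with $y_{\beta+1}i=s_{\beta+1}$. The maps $f_{\beta+1}$ and $Fy_{\beta+1}$ both restrict to $Fs_{\beta+1}$ on $Fa$. Since $Fp_\beta\in\mathcal F\cap\mathcal W$, lifting $(e_0,e_1)$ against $Fp_\beta$ gives $\eta_{\beta+1}$.
- *$p_\beta$ is a pullback of a map in $\mathsf R'$.* Since $Fp_\beta\in\mathrm{Inj}$, we can lift $\eta_\beta$ to $\eta_{\beta+1}$ with $\eta_{\beta+1}e_0=f_{\beta+1}$. Then $\eta_{\beta+1}e_1$ fills the image of the square $(s_{\beta+1},y_\beta)$ from $i$ to $p_\beta$. Property (S3) passes to $p_\beta$ because $F$ preserves pullbacks. So $\eta_{\beta+1}e_1=Fy_{\beta+1}$ for some filler $y_{\beta+1}$ of that square.

Finally, lift $\eta_\lambda$ along $k\in\mathrm{Inj}$ to $\eta:\mathrm{Cyl}\to K$ with $\eta e_0=f$. Then $(y_\lambda,\eta e_1)\in T(b)$ solves the lifting problem.

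**Step 3: the collage.** In $\hat A$ factor $U\to T$ as $U\xrightarrow{l}P\xrightarrow{\pi}T$, where $l$ is a cell complex on $\mathsf L\cup\mathsf L'$ and $(\mathsf L\cup\mathsf L')\pitchfork\pi$. The first component of $\pi$ defines $\theta$, with $\theta(l)=j$. The second defines a map $\tau:FP\to K$, and $k\tau$ is the map induced by $\theta$.

Let $H$ be the free monoid on the set of triples $(h_P,h_Q,h_K)$ of endomorphisms of $P,Q,K$ satisfying
$$kh_K=Fh_Q\circ k,\qquad \pi h_P=h_T\pi,\qquad\text{where } h_T(s,t)=(h_Qs,h_Kt). \tag{5.2}$$
Then $H$ acts on $P$, $Q$ and $K$, and the maps $\theta,\tau,k$ are equivariant. Form $A[z]$, and let $r:z\to V$ be given by $q$. We have $rl=qj=g$.

Factor $\tau$ functorially as $FP\to d\to K$, with the first map in $\mathcal C$ and the second in $\mathcal F\cap\mathcal W$. Functoriality makes this factorization equivariant. By (4.1), $F$ extends to $A[z]$ with $Fz=d$.

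By (5.1), $Fr\in\mathcal F\cap\mathcal W$. The map $FU\to FP$ is a cell complex on maps in $\mathcal C$, so the composite $FU\to FP\to Fz$ lies in $\mathcal C$. It lies in $\mathcal W$ by two-out-of-three. This proves (S1) for $l$ and $r$.

**Step 4: lifting.** A square from $l$ to a map of $A$ is the same as a square from $j$ to that map in $\check A$, with the same fillers. Thus $l\pitchfork(\mathsf R\cup\mathsf R')$. Similarly, $(\mathsf L\cup\mathsf L')\pitchfork r$, because $P\to T\to V$ has this lifting property in $\hat A$.

It remains to prove $l\pitchfork r$. A square consists of $u:U\to P$ and $v:Q\to V$ with $qs=vj$, where $\pi u=(s,t)$. We make three choices in order.

1. Since $j\pitchfork q$, choose $h_Q$ with $h_Qj=s$ and $qh_Q=v$.
2. Now $kt=Fh_Q\circ Fj$. By Lemma 2.1(b), choose $h_K$ with $h_Kw=t$ and $kh_K=Fh_Q\circ k$.
3. Now $h_T\pi l=\pi u$. Since $l\pitchfork\pi$ in $\hat A$, choose $h_P$ with $h_Pl=u$ and $\pi h_P=h_T\pi$.

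This triple satisfies (5.2), and the corresponding generator of $H$ fills the square. So we may add $l$ to $\mathsf L$ and $r$ to $\mathsf R$. Condition (S3) is unaffected. ∎

### Construction of $N$

A *task* in a stage is an instruction to adjoin the limit or colimit of a given small diagram, or to apply Lemma 5.1, its dual, or Lemma 5.2 to given data. Tasks are sets. Fix a well-ordering of all sets in which every element has only a set of predecessors.

Let $A_0$ be the empty stage. Obtain $A_{\alpha+1}$ by performing the least task in $A_\alpha$ not yet performed, and take unions at limit ordinals. Every task is eventually performed. Otherwise a proper class of steps would perform distinct predecessors of it.

Let $N=\bigcup_\alpha A_\alpha$, with the resulting functor $F$ and classes $\mathsf L,\mathsf R,\mathsf L',\mathsf R'$. The inclusions are full, so $N$ is locally small. Every small diagram lies in some stage, and so acquires a marked limit and a marked colimit. Hence $N$ is bicomplete and $F$ preserves small limits and colimits. This proves (1).

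### The model structure

Define the weak equivalences of $N$ to be $F^{-1}\mathcal W$, the cofibrations to be ${}^{\pitchfork}\mathsf R$, and the fibrations to be $\mathsf L^{\pitchfork}$. The retract and two-out-of-three axioms are clear.

Let $g$ be any map. Lemmas 2.1(a) and 5.1 give $g=g'i$ with $i\in\mathsf L'$ and $g'$ a weak equivalence. Lemma 5.2 gives $g'=rl$. By (S1) and (S2), $li$ is a cofibration and $r$ is a trivial fibration. The other factorization is dual.

A trivial cofibration factors as $rl$ by Lemma 5.2 and lifts against $r$. It is therefore a retract of $l\in\mathsf L$, and lifts against every fibration. Dually, every cofibration lifts against every trivial fibration. So $N$ is a model category.

Every cofibration is a retract of a composite $li$ with $l\in\mathsf L$ and $i\in\mathsf L'$, so its image lies in $\mathcal C$. Dually, the image of a fibration lies in $\mathcal F$. This proves (2).

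### The equivalence

We use Cisinski's approximation theorem [Ci19, §7.6], in its dual form:

> Let $G$ be a functor between categories of cofibrant objects that preserves initial objects, cofibrations, weak equivalences and pushouts along cofibrations. Suppose $G$ reflects weak equivalences, and every map $GU\to d$ factors as the image of a cofibration out of $U$ followed by a weak equivalence. Then $G$ is a DK-equivalence.

Let $N_c$ consist of the cofibrant objects of $N$, and let $D_c$ consist of the objectwise cofibrant diagrams. With the objectwise classes, $D_c$ is a category of cofibrant objects. For $F:N_c\to D_c$, only the last hypothesis remains to be checked.

Factor a given map $FU\to d$ as $wc$ by Lemma 2.1(a). Since $F$ preserves the terminal object, Lemma 5.1 applies to $c$ and the map $U\to *$. It gives a cofibration $i$ with $Fi=c$, as required.

The inclusion $N_c\subset N$ is a DK-equivalence, as in any model category [Ci19, §7.5]. So is $D_c\subset D$, by functorial cofibrant replacement. This proves (3). ∎

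### Proof of Corollary D

For (1), let $Q$ be a cofibrant replacement functor on $M$. Applied objectwise, $lQ$ and $r$ preserve weak equivalences. There are natural weak equivalences $lQr\to\mathrm{id}$ and $\mathrm{id}\leftarrow Q\to rlQ$. Thus $lQ:M^I\to C^I$ is a DK-equivalence, and Theorem A applies.

For (2), give $M^I$ the model structure of Theorem B. Its cofibrant objects are objectwise cofibrant, so all the conditions can be checked objectwise. ∎

## 6. Proof of Theorem C

### A rigid model category

**Proposition 6.1.** *For the category $N$ constructed in Section 5, there are functors $\varphi:N\to\mathrm{Ab}$ and $\psi:N\to\mathrm{Ab}^{op}$ such that:*

1. *$\varphi$ preserves small colimits and inverts cofibrations;*
2. *$\psi$ preserves small limits and inverts fibrations;*
3. *an object $Z$ with $\varphi Z=0$ and $\psi Z=0$ has no non-identity automorphism.*

*Proof.* We define both functors along the chain $(A_\alpha)$. We maintain that $\varphi$ preserves marked colimits and inverts $\mathsf L\cup\mathsf L'$, and dually for $\psi$. We describe the extension of $\varphi$ when an object $z$ is adjoined to $A$. The extension of $\psi$ is dual.

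If $z$ is a colimit, extend by $\hat\varphi$.

If $z$ is a collage object, take $d=\hat\varphi P$ in (4.1). Any new map in $\mathsf L\cup\mathsf L'$ is given by a map $U\to P$ that is an identity or a cell complex on the old $\mathsf L\cup\mathsf L'$. So it is inverted.

If $z$ is a limit, define
$$\nu_z(a)=\mathbb Z[\operatorname{Hom}(z,a)]\big/\langle\text{maps factoring through an object of }A\rangle .$$
This functor vanishes on $A$. Extend $\varphi$ by the direct sum of its left Kan extension and $\nu_z$. If $e:z\to z$ factors through no object of $A$, then $\nu_z(e)[\mathrm{id}]=[e]\ne0$. Hence $\varphi(e)\ne0$.

Every cofibration is a retract of a composite of maps in $\mathsf L\cup\mathsf L'$. This gives (1), and (2) is dual.

For (3), let $z$ be the earliest adjoined object of which $Z$ is a retract, and let $A$ be the preceding stage. The associated idempotent $e$ of $z$ factors through no object of $A$, since $Z$ would be a retract of such an object. Also $\varphi(e)=0$ and $\psi(e)=0$, because $e$ factors through $Z$. So $z$ was adjoined neither as a limit nor as a colimit.

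Thus $z$ is a collage object, and $e$ lies in its free monoid $H$. It follows that $e=1$ and $Z\cong z$. An automorphism of $z$ cannot factor through $A$, because the identity does not. It is therefore a unit of $H$, hence the identity. ∎

Give $\mathrm{Set}$ the model structure whose weak equivalences are the bijections and in which every map is a cofibration and a fibration. Apply Section 5 to it, with the terminal indexing category, and call the result $F:E\to\mathrm{Set}$. Then $\operatorname{Ho}(E)\simeq\mathrm{Set}$. Let $\varphi$ and $\psi$ be as in Proposition 6.1. They vanish on cofibrant and fibrant objects respectively.

Choose a cofibrant $x$ with $|Fx|=1$ and a fibrant $y$ with $|Fy|=2$. The two homotopy classes of maps $x\to y$ give distinct maps $a,b:x\to y$.

Let $\sigma\ne\mathrm{id}$ be an automorphism of an object $i_0$ of $I$. Define $X,Y\in E^I$ by
$$X(i)=\coprod_{I(i_0,i)}x,\qquad Y(i)=\prod_{I(i,i_0)}y .$$
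Then $\varphi X=0$ and $\psi Y=0$.

### Proof of C(2)

Let $Z\in E^I$ be weakly equivalent to $X$. Then $FZ\cong FX=I(i_0,-)$, so $Z(\sigma)\ne\mathrm{id}$. By Proposition 6.1, $Z(i_0)$ is not both cofibrant and fibrant.

The conclusion of Theorem A, applied to cofibrant and fibrant objects, would supply an objectwise cofibrant and fibrant diagram in every weak equivalence class. It therefore fails for $E^I$. ∎

### Proof of C(1)

Let $f:X\to Y$ correspond to the map $x\to Y(i_0)$ whose component at $\mathrm{id}_{i_0}$ is $a$ and whose other components are $b$. Then $Y(\sigma)f_{i_0}\ne f_{i_0}$. So $f$ cannot factor through a diagram on which $\sigma$ acts as the identity. Proposition 6.1 gives:

$$f\text{ factors through no }Z\in E^I\text{ with }\varphi Z=0\text{ and }\psi Z=0. \tag{6.1}$$

We now build a model category whose weak equivalences detect these two vanishing conditions.

**The category $M$.** On $E\times\{0<1<2\}$ define functors $\Phi$ to $\mathrm{Ab}$ and $\Psi$ to $\mathrm{Ab}^{op}$ by
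$$\Phi(e,n)=\begin{cases}\varphi e&n=2\\0&n<2,\end{cases}\qquad \Psi(e,n)=\begin{cases}\psi e&n=0\\0&n>0.\end{cases}$$
An object of $M$ is a tuple $(e,n,S,T)$ together with maps $\alpha:\Phi(e,n)\to S$ in $\mathrm{Ab}$ and $\beta:T\to\Psi(e,n)$ in $\mathrm{Ab}^{op}$. A morphism is a tuple of morphisms commuting with $\alpha$ and $\beta$.

In a colimit, the components $e,n,T$ are the colimits of the corresponding components, and
$$S=\Phi(e,n)\amalg_{\operatorname{colim}\Phi(e_j,n_j)}\operatorname{colim}S_j. \tag{6.2}$$
Limits are dual. So $M$ is bicomplete and locally small.

**The model structure.** Let $(\mathcal L,\mathcal R)$ be the system (cofibrations, trivial fibrations) of $E$. Then $\varphi$ inverts $\mathcal L$ and $\psi$ inverts $\mathcal R$. Call a map of $M$:

- a weak equivalence if its $n$-, $S$- and $T$-components are invertible;
- a cofibration if its $E$-component lies in $\mathcal L$;
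- a fibration if its $E$-component lies in $\mathcal R$.

The retract and two-out-of-three axioms are clear. For $m=(e,n,S,T)$ and $u:e\to e'$ in $\mathcal L$, put $u_*m=(e',n,S,T)$, with structure maps $\alpha\,\Phi(u,n)^{-1}$ and $\Psi(u,n)\beta$. A map $u_*m\to m'$ is the same as a map $m\to m'$ together with an extension of its $E$-component along $u$.

Up to isomorphism, the maps $m\to u_*m$ are exactly the trivial cofibrations. The lifting and factorization axioms for trivial cofibrations and fibrations thus follow from those for $(\mathcal L,\mathcal R)$. The remaining two are dual, using that $\psi$ inverts $\mathcal R$. So $M$ is a model category.

**The obstruction.** Suppose $M^I$ has a model structure with objectwise weak equivalences. The map
$$(X,1,0,0)\to(Y,1,0,0)$$
given by $f$ is a weak equivalence. Factor it as a trivial cofibration followed by a trivial fibration. The middle object has the form $(Z,1,0,0)$, where $f$ factors through $Z$.

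Push out the first factor along $(X,1,0,0)\to(X,2,0,0)$. By (6.2) and $\varphi X=0$, the result is
$$(X,2,0,0)\to(Z,2,\varphi Z,0).$$
A pushout of a trivial cofibration is a weak equivalence, so $\varphi Z=0$.

Dually, pull back the second factor along $(Y,0,0,0)\to(Y,1,0,0)$. Since $\psi Y=0$, the result is
$$(Z,0,0,\psi Z)\to(Y,0,0,0).$$
This is a weak equivalence, so $\psi Z=0$. These two conclusions contradict (6.1). ∎

The last argument only used that the two factors remain weak equivalences after pushout and pullback respectively. Either functorial factorization on $M$ would supply such factors objectwise, so $M$ has neither. The same holds for $E$, by Theorems A and C(2).
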